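\documentclass[envcountsame,11pt]{llncs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MU}{\textsc{Max-Utility}}
\newcommand{\FI}{\textsc{Fixed Instability}}
\newcommand{\BI}{\textsc{Bounded Instability}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}\ }
\title{Popular matchings with bounded instability:\\ a classification of preference domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A matching is popular if no other matching beats it in a majority vote of the agents. Finding a popular matching with high utility and few blocking edges is \NP-hard, but becomes tractable when preferences come from a master list. We determine all restrictions on preferences that make it tractable.

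Our results cover every preference domain, that is, every class of profiles closed under deleting voters and alternatives. Each domain has rank $0$, $1$ or~$2$, and in bipartite graphs the ranks of the two sides determine the complexity. For any fixed number of blocking edges, maximizing utility takes polynomial time if the product of the ranks is at most one, and maximizing size does unless both ranks are two. All other cases are \NP-hard with one blocking edge. Besides master lists, exactly one further structure is tractable: master lists with tiers of size two, which each agent orders freely. We also classify the existence problem in general graphs. Without a bound on instability, we show that maximizing utility is \NP-hard on all nontrivial domains.
\end{abstract}

\section{Introduction}

Consider a graph whose vertices are agents, each with a strict ranking of its neighbors. An edge \emph{blocks} a matching if both its endpoints would rather be matched to each other, and a matching without blocking edges is \emph{stable}~\cite{GS62}. G\"ardenfors~\cite{Gar75} proposed a weaker requirement: a matching is \emph{popular} if it never loses a vote against another matching. Popular matchings can be larger and much more valuable than stable ones, but they may have many blocking edges.

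Schlotter and Cseh~\cite{SC22} therefore asked for a popular matching of maximum utility among those with at most $k$ blocking edges. They proved that this is \NP-hard for $k=1$, even in bipartite graphs with single-peaked and single-crossing preferences. They also gave a polynomial-time algorithm for fixed $k$ when one side follows a master list, and asked whether it extends to domains close to a master list. Schlotter~\cite{Sch22} showed that it does extend to instances that admit a master list after a bounded number of swaps or deletions. Both algorithms rely on the fact that the relevant graphs have only polynomially many stable matchings.

This leaves a wide gap between the easy domains and the hard one. In this paper we close it, by determining the complexity of the problem on \emph{every} preference domain. The boundary is not where the number of stable matchings becomes exponential. Suppose that each agent starts from a master list of the other side, and may swap the entries in positions $2i-1$ and $2i$ for as many values of $i$ as it likes. There can then be exponentially many stable matchings, and yet the problem is tractable. If instead each agent may perform just one swap of adjacent entries, but at any position, then the problem is \NP-hard for $k=1$.

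\subsection{Related work}

\para{Popular matchings.}
In bipartite graphs a largest popular matching can be found in polynomial time~\cite{HK13}, while maximizing utility is \NP-hard~\cite{Kav18,FKPZ19}. In general graphs it is \NP-complete to decide whether a popular matching exists~\cite{FKPZ19,GMSZ21}, even one with at most one blocking edge~\cite{SC22}. We use the known descriptions of popularity through maximum-weight matchings~\cite{BIM10} and through dual solutions~\cite{KMN11,Kav16}.

\para{Almost stable matchings.}
The trade-off between size and the number of blocking edges was studied, without popularity, by Bir\'o et al.~\cite{BMM10} and Gupta et al.~\cite{GJR20}. With popularity, the problem is $\mathsf{W}[1]$-hard with parameter~$k$ even for master lists on both sides~\cite{SC22}. So $k$ has to appear in the exponent of our running times, unless $\mathsf{FPT}=\mathsf{W}[1]$.

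\para{Restricted preferences.}
Irving et al.~\cite{IMS08} studied stable matchings under master lists. Bhatnagar et al.~\cite{BGR08} introduced the range, list and attribute models, and Cheng and Rosenbaum~\cite{CR20} examined which rotation posets these models realize. Like~\cite{SC22,Sch22}, these papers treat particular domains.

\subsection{Our results and structure of the paper}

\para{Section~\ref{sec:prelim}.}
We define the rank of a domain. Up to a bounded number of exceptional voters and alternatives, the profiles of a rank-$0$ domain follow a master list, and those of a rank-$1$ domain follow a master list with tiers of size at most two. All other domains have rank~$2$. Theorem~\ref{thm:main} states the classification, and Table~\ref{tab:summary} summarizes it. Proofs of results marked with~($\star$) are in the appendix.

\para{Section~\ref{sec:hard}.}
We extract the same small pattern from every domain of a given positive rank. From these patterns we build preference systems that simulate networks of inequalities. Two short reductions then give the hardness results.

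\para{Section~\ref{sec:alg}.}
We solve the remaining cases by searching for the matching together with a certificate of its popularity. Depending on the case, this leads to Horn satisfiability, to a minimum cut, or to 2-satisfiability.

\para{Section~\ref{sec:unbounded}.}
We show that the bound on instability is essential. Without it, maximizing utility is \NP-hard even for master lists on both sides.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Model and notation}

\para{Preference systems.}
A \emph{preference system} is a simple graph $G=(V,E)$ in which every vertex strictly ranks its neighbors. We write $G=(A,B;E)$ if it is bipartite, and then list the endpoint in~$A$ first in each edge. For a matching~$M$, let $V(M)$ be the set of covered vertices and $M(v)$ the partner of~$v$.

The \emph{vote} of $v$ for a neighbor $u$ is $0$ if $u=M(v)$. It is $+1$ if $v$ is unmatched or prefers $u$ to $M(v)$, and $-1$ otherwise. The \emph{weight} $\wt_M(e)$ of an edge is the sum of the votes of its endpoints for each other. The edges of weight~$2$ \emph{block}~$M$, and form the set $\bp(M)$. The \emph{margin} of a matching $N$ over $M$ is
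\begin{equation}\label{eq:margin}
\Delta(N,M)=\sum_{e\in N}\wt_M(e)-|V(M)\setminus V(N)|.
\end{equation}
This is the number of vertices preferring $N$ minus the number preferring~$M$. We call $M$ \emph{stable} if $\bp(M)=\emptyset$, and \emph{popular} if $\Delta(N,M)\le 0$ for all~$N$. If $\bp(M)=S$, then $M$ is stable in $G-S$.

\para{Stable matchings.}
A \emph{preference cycle} is a cycle that can be oriented so that each vertex prefers its successor to its predecessor. We use three standard facts.
\begin{description}
\item[(F1)] All stable matchings cover the same vertices, and the symmetric difference of two of them consists of preference cycles~\cite{GI89}. In the bipartite case, the $A$-vertices of such a cycle thus all prefer one of the two matchings, and its $B$-vertices all prefer the other.
\item[(F2)] In the bipartite case, giving every $a\in A$ the better of its partners in two stable matchings yields a stable matching, and so does giving it the worse~\cite{GI89}. A maximum-weight stable matching can be found in polynomial time~\cite{ILG87}.
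\item[(F3)] In any graph, a stable matching that avoids a given edge set can be found in polynomial time, if one exists~\cite{FIM07}.
\end{description}

\para{Witnesses.}
Let $M$ be a matching. Suppose that $\alpha\in\{-1,0,1\}^V$ has sum~$0$, is nonnegative on unmatched vertices, and satisfies $\alpha_u+\alpha_v\ge\wt_M(u,v)$ on every edge. By~\eqref{eq:margin}, every matching $N$ satisfies
\begin{equation}\label{eq:dual}
\Delta(N,M)\le\sum_{v\in V(N)}\alpha_v+\sum_{v\notin V(N)}\alpha_v=0,
\end{equation}
so $M$ is popular. In a bipartite graph, every popular matching has such a vector~\cite{KMN11,Kav16}. Since the sum is zero, $\alpha$ vanishes on unmatched vertices and sums to zero on each edge of~$M$. Changing the signs on~$A$ gives the following form.

\begin{observation}\label{obs:witness}
A matching $M$ in a bipartite graph is popular if and only if it has a \emph{witness}: a labeling $\lambda:V\to\{-1,0,1\}$ that is zero on unmatched vertices, is equal on the two endpoints of each edge of~$M$, and satisfies
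\[
\lambda(b)-\lambda(a)\ge\wt_M(a,b)\qquad\text{for all }(a,b)\in E.
\]
\end{observation}

An edge of weight $-2$ imposes no condition. On an $M$-alternating preference cycle all edges have weight~$0$, so their conditions say exactly that $\lambda$ is constant on the cycle.

\para{Domains.}
A \emph{profile} consists of finitely many \emph{voters} and \emph{alternatives}, where each voter strictly ranks all alternatives. A \emph{domain} is a class of profiles closed under renaming and deleting voters and alternatives. It is \emph{trivial} if, for some~$d$, each of its profiles has at most $d$ voters or at most $d$ alternatives.

A bipartite preference system \emph{belongs to} $(\DD_A,\DD_B)$ if the lists of~$A$ are restrictions of a profile in~$\DD_A$ with voters~$A$ and alternatives~$B$, and the lists of~$B$ likewise come from~$\DD_B$. A general preference system \emph{belongs to} $\DD$ if its lists are restrictions of a profile in~$\DD$ having one voter and one alternative for each vertex. Thus, as in~\cite{SC22}, the preferences are restricted but the graph is arbitrary.

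Domains are fixed and need not be decidable. Our algorithms receive only the preference system, not the complete profiles. Our reductions output only systems that belong to the given domains.

\para{Ranks.}
A \emph{conflict} consists of voters $u,u'$ and alternatives $x,y$ such that $u$ prefers $x$ to~$y$ and $u'$ prefers $y$ to~$x$. A \emph{wide conflict} also contains an alternative~$z$ that $u$ ranks between $x$ and~$y$. Conflicts are \emph{disjoint} if they share no voter and no alternative.

\begin{definition}
A domain has \emph{rank $2$} if its profiles contain arbitrarily many pairwise disjoint wide conflicts. Otherwise, it has \emph{rank $1$} if they contain arbitrarily many pairwise disjoint conflicts, and \emph{rank $0$} if they do not.
\end{definition}

\subsection{Problem definitions and initial results}

We consider the three problems of~\cite{SC22}, with shortened names. The input of each contains a preference system $G=(V,E)$.

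\begin{center}
\fbox{\parbox{0.94\textwidth}{
\MU: Given utilities $\omega:E\to\mathbb N$, costs $c:E\to\mathbb N$, and integers $t$ and $k$, is there a popular matching $M$ with $\omega(M)\ge t$ and $c(\bp(M))\le k$?

\smallskip
\BI: Given $k$, is there a popular matching $M$ with $|\bp(M)|\le k$?

\smallskip
\FI: Given $S\subseteq E$, is there a popular matching $M$ with $\bp(M)=S$?
}}
\end{center}

We call a problem \emph{tractable} if it can be solved in time $(|E|+1)^k\cdot n^{O(1)}$, where $n$ is the input size and the hidden constant depends only on the domains.

\begin{theorem}\label{thm:main}
Let $\DD_A$, $\DD_B$ and $\DD$ be domains of ranks $r_A$, $r_B$ and $r$. Parts \textup{(a)--(c)} concern bipartite systems belonging to $(\DD_A,\DD_B)$, and part~\textup{(d)} concerns general systems belonging to~$\DD$.
\begin{description}
\item[(a)] \MU{} with $c\ge1$ is tractable if $r_Ar_B\le1$. Otherwise it is \NP-hard for $c\equiv1$ and $k=1$.
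\item[(b)] If $\min\{r_A,r_B\}\le1$, then \FI{} is solvable in polynomial time, and \MU{} with $\omega\equiv1$ and $c\ge1$ is tractable. Otherwise they are \NP-hard, for $|S|=1$ and for $c\equiv1$, $k=1$, respectively.
\item[(c)] \MU{} with $c\equiv0$ is solvable in polynomial time if $\DD_A$ or $\DD_B$ is trivial. Otherwise it is \NP-hard.
\item[(d)] \BI{} is tractable if $r\le1$. Otherwise it is \NP-hard for $k=2$.
\end{description}
\end{theorem}

The theorem follows from Theorems~\ref{thm:hard12}, \ref{thm:hard22}, \ref{thm:hardgen}, \ref{thm:algbip}, \ref{thm:alggen} and Corollary~\ref{cor:unbounded}. We start by describing the domains of low rank. A profile has \emph{tiers} $T_1,\dots,T_p$ if these sets partition the alternatives and every voter prefers all of $T_i$ to all of $T_j$ whenever $i<j$.

\begin{lemma}\label{lem:tiers}
A domain has rank at most~$1$ if and only if, for some $d$, each of its profiles has tiers of size at most two after deleting at most $d$ voters and alternatives. The same holds for rank~$0$ and tiers of size one.
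\end{lemma}

\begin{proof}
Tiers of size one admit no conflict, and tiers of size at most two admit no wide conflict. This gives the ``if'' directions. Conversely, delete the members of a maximal family of disjoint conflicts (for rank~$0$) or wide conflicts (for rank at most~$1$). In the first case the remaining voters are unanimous.

In the second case, call a pair of remaining alternatives \emph{contested} if two remaining voters disagree on it. Since no wide conflict remains, a contested pair is consecutive in every ranking. Suppose that two distinct pairs $\{x,y\}$ and $\{y,z\}$ are contested. Then every voter ranks $y$ between $x$ and~$z$, and both directions occur. This is a wide conflict. Hence the contested pairs are disjoint. Together with the remaining singletons they form tiers.
\qed
\end{proof}

We call the deleted voters and alternatives \emph{exceptional}.

\begin{example}
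Profiles with tiers of size at most two form a domain of rank~$1$. Profiles in which each ranking is at most one swap away from a common list form a domain of rank~$2$. Indeed, for consecutive alternatives $x,y,z$, the orders $y,x,z$ and $x,z,y$ give a wide conflict.

Profiles that use only one ranking and its reverse also form a domain of rank~$2$. They are single-peaked and single-crossing. So Theorem~\ref{thm:main} contains the hardness results of~\cite{SC22} for such preferences, apart from their bound on the degrees.
\end{example}

\section{Hardness results}
\label{sec:hard}

We first find a common pattern in all domains of positive rank. A \emph{block} is a conflict $(u,u';x,y)$ together with an alternative~$o$ that $u$ ranks above both $x$ and~$y$ (an \emph{upper} block) or below both (a \emph{lower} block). A \emph{wide block} also contains an alternative~$z$ that $u$ ranks between $x$ and~$y$.

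\begin{lemma}[$\star$]\label{lem:blocks}
Every domain of positive rank can be given a \emph{type}, upper or lower, such that for every $m$ it contains a profile consisting of
\begin{itemize}
\item $m$ disjoint blocks of this type, which are wide if the rank is~$2$,
\item $m$ further voters, called \emph{ordinary}, who all have the same ranking, and
\item $2m$ further alternatives, which take the first $m$ (\emph{high}) and the last $m$ (\emph{low}) positions of that ranking.
\end{itemize}
\end{lemma}

One block from each side yields a preference cycle of length four. The following notion describes what can be built from such cycles.

\para{Networks.}
A \emph{network} has a set of \emph{nodes}, including three special nodes $q_{-1},q_0,q_1$, a set of \emph{arcs} between distinct nodes, and a set of \emph{switches}. A switch has at most one \emph{port} of each of the four kinds below, and each port is attached to a node. A vector $s$ of \emph{states} $s_C\in\{0,1\}$, one for each switch~$C$, is \emph{admissible} if the nodes and switches can be given labels $\lambda(\cdot)\in\{-1,0,1\}$ such that $\lambda(q_i)=i$ for $i\in\{-1,0,1\}$ and the following hold.
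\begin{center}
\begin{tabular}{l@{\qquad}l}
\toprule
arc $(p,q)$ & $\lambda(p)\le\lambda(q)$\\
\emph{plain entry} of $C$ at $p$ & $\lambda(p)\le\lambda(C)$\\
\emph{plain exit} of $C$ at $q$ & $\lambda(C)\le\lambda(q)$\\
\emph{gated entry} of $C$ at $p$ & $\lambda(p)\le\lambda(C)$, required only if $s_C=1$\\
\emph{gated exit} of $C$ at $q$ & $\lambda(C)\le\lambda(q)$, required only if $s_C=0$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[$\star$]\label{lem:realize}
Let $r_A,r_B\ge1$. Consider a network that has gated exits only if $r_A=2$, and gated entries only if $r_B=2$. In polynomial time we can construct a system~$G$ belonging to $(\DD_A,\DD_B)$, with edges $e^\star,f^\star$ and an edge $e_C$ for each switch~$C$, such that the following hold.
\begin{description}
\item[(i)] The matchings with blocking set $\{e^\star\}$ are in bijection with the state vectors. The matching $M_s$ of a vector~$s$ has one more edge than a stable matching, contains $f^\star$, and contains $e_C$ if and only if $s_C=1$.
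\item[(ii)] $M_s$ is popular if and only if $s$ is admissible.
\item[(iii)] If a matching $M$ with $|\bp(M)|\le1$ contains $f^\star$ or is larger than a stable matching, then $\bp(M)=\{e^\star\}$.
\end{description}
\end{lemma}

\noindent\textit{Proof sketch.}
Nodes become matched pairs of ordinary voters, arcs become edges of weight~$0$, and switches become preference cycles. The labels are the values of a witness. A plain port uses the alternative~$o$ of a block, for which $u$ has a fixed vote. A gated port uses~$z$, for which the vote of $u$ depends on the state. The blocking edge forces the labels $\pm1$, and two unmatched vertices force the label~$0$. An extra matched pair in each port prevents unintended stable matchings.
\qed

\begin{theorem}\label{thm:hard12}
If $r_Ar_B\ge2$, then \MU{} is \NP-hard on $(\DD_A,\DD_B)$, even for $c\equiv1$ and $k=1$.
\end{theorem}

\begin{proof}
By symmetry, assume $r_B=2$. We reduce from \textsc{Independent Set} in a graph~$H$ given with a proper coloring $\gamma:V(H)\to\{-1,0,1\}$. This problem is \NP-hard: subdividing every edge twice yields such a coloring and raises the independence number by the number of edges~\cite{Pol74}. Our network is in essence a directed cut problem with three linearly ordered terminals, as studied in~\cite{BCKM18}.

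For each $v\in V(H)$, take nodes $v^{\rm in}$ and $v^{\rm out}$, arcs $(q_{\gamma(v)},v^{\rm in})$ and $(v^{\rm out},q_{\gamma(v)})$, and a switch $C_v$ with a gated entry at $v^{\rm in}$ and a plain exit at $v^{\rm out}$. For each edge $vw$ of $H$ with $\gamma(v)>\gamma(w)$, add the arc $(v^{\rm out},w^{\rm in})$.

We claim that $s$ is admissible if and only if $I=\{v:s_{C_v}=1\}$ is independent. For $v\in I$ the constraints force $\lambda(v^{\rm in})=\lambda(v^{\rm out})=\gamma(v)$. So an edge of $H$ inside $I$ violates its arc. Conversely, let $I$ be independent. For $v\in I$, give $v^{\rm in}$, $C_v$ and $v^{\rm out}$ the label $\gamma(v)$. For $v\notin I$, give them the labels $1$, $-1$ and $-1$. All constraints then hold.

Apply Lemma~\ref{lem:realize}. Give utility $|V(H)|+1$ to $f^\star$, utility~$1$ to each $e_C$, and utility~$0$ to all other edges. A matching of utility at least $|V(H)|+1+j$ must contain $f^\star$. By the lemma, a popular matching with such utility and at most one blocking edge exists if and only if $H$ has an independent set of size~$j$.
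\qed
\end{proof}

If both sides provide gated ports, then even finding an admissible vector is hard.

\begin{theorem}\label{thm:hard22}
If $r_A=r_B=2$, then \FI{} is \NP-hard on $(\DD_A,\DD_B)$ for $|S|=1$. So is \MU{} for $c\equiv1$ and $k=1$, both when $\omega\equiv1$ and when only one edge has positive utility.
\end{theorem}

\begin{proof}
We show that it is \NP-hard to decide whether a network has an admissible vector. The three claims then follow from Lemma~\ref{lem:realize}: set $S=\{e^\star\}$, ask for a matching larger than a stable one, or put all utility on $f^\star$.

Let $T(p,\ell,q)$ be a switch with a gated entry at~$p$, both plain ports at~$\ell$, and a gated exit at~$q$. It has a valid state and label exactly if $\lambda(p)\le\lambda(\ell)$ or $\lambda(\ell)\le\lambda(q)$. So it forbids precisely the labels $(1,0,-1)$ on $(p,\ell,q)$. For nodes $p,q,r$ with labels $\pm1$ we build two gadgets, each with its own new node~$\ell$.
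\begin{itemize}
\item $\textsc{Or}(p,q,r)$ consists of the arc $(q_0,\ell)$ and the switches $T(p,\ell,q)$ and $T(\ell,q_0,r)$. If $\lambda(p)=1$ and $\lambda(q)=-1$, then $\lambda(\ell)=1$ is forced, which is possible exactly if $\lambda(r)=1$. Otherwise $\lambda(\ell)=0$ works. So the gadget forbids precisely $(1,-1,-1)$ on $(p,q,r)$.
\item $\textsc{Nand}(p,r)$ consists of the arc $(\ell,q_0)$ and the switches $T(p,\ell,q_{-1})$ and $T(r,q_0,\ell)$. If $\lambda(p)=1$, then $\lambda(\ell)=-1$ is forced, which is possible exactly if $\lambda(r)=-1$. Otherwise $\lambda(\ell)=0$ works. So the gadget forbids precisely $(1,1)$ on $(p,r)$.
\end{itemize}

Given a formula with three literals in each clause, create a node for every literal~$L$, and add $T(q_1,L,q_{-1})$ to force $\lambda(L)=\pm1$. For every variable~$x$, add $\textsc{Or}(q_1,x,\overline x)$ and $\textsc{Nand}(x,\overline x)$. Together they require $\lambda(\overline x)=-\lambda(x)$. For every clause $L_1\vee L_2\vee L_3$, add $\textsc{Or}(\overline{L_1},L_2,L_3)$. Reading the label~$1$ as true, we see that an admissible vector exists if and only if the formula is satisfiable.
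\qed
\end{proof}

In general graphs, $e^\star$ can be replaced by two triangles with cyclic preferences. Every domain of rank~$2$ provides such triangles.

\begin{theorem}[$\star$]\label{thm:hardgen}
If $\DD$ has rank~$2$, then \BI{} is \NP-hard on~$\DD$ for $k=2$.
\end{theorem}

\section{Algorithms for domains of low rank}
\label{sec:alg}

As in~\cite{SC22,Sch22}, we guess the blocking set~$S$ and the partners of a bounded set $X$ of vertices. A \emph{prescription}~$\mu$ for~$X$ gives each vertex of $X$ a partner or declares it unmatched. Let $\MM(\mu)$ be the set of stable matchings of $G-S$ that agree with~$\mu$. In~\cite{SC22,Sch22} such guesses determine the matching. For us $\MM(\mu)$ may be exponentially large.

A vertex of a cycle is \emph{narrow} if every neighbor in~$G$ that it ranks strictly between its two cycle neighbors lies in~$X$. Call a vertex \emph{exceptional} for a profile if its voter or its alternative is exceptional.

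\begin{lemma}\label{lem:cycles}
\begin{description}
\item[(a)] Let $G$ be bipartite, let $r_A\le1$, and let $X$ contain the exceptional vertices of the profile of~$A$. Then every preference cycle in $G-X$ has length four, and its $A$-vertices are narrow. If $r_A=0$, there is no such cycle.
\item[(b)] Let $G$ belong to a domain of rank at most~$1$, and let $X$ contain the exceptional vertices. Then every preference cycle in $G-X$ has length four, its pairs of opposite vertices are tiers, and all its vertices are narrow.
\end{description}
\end{lemma}

\begin{proof}
Let $v_1,v_2,\dots$ be the cycle, with cyclic indices. Since $v_i$ prefers $v_{i+1}$ to $v_{i-1}$, the tier of $v_{i+1}$ is no later than that of $v_{i-1}$. This holds for all $v_i\in A$ in~(a), and for all $v_i$ in~(b). Going around the cycle, we see that $v_{i+1},v_{i+3},\dots$ all lie in one tier. So the tier has size two and the cycle has length four. Only exceptional alternatives can be ranked between the two members of a tier.
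\qed
\end{proof}

\subsection{Bipartite graphs}

Suppose that $\MM(\mu)\neq\emptyset$. This set is closed under both operations of~(F2). So it has a member $M^1$ that is best for all of~$A$, and a member $M^0$ that is worst for all of~$A$. We find them by giving the prescribed edges a large weight and minimizing or maximizing the sum of the ranks that $A$ assigns to its partners. By~(F1), this also detects whether $\MM(\mu)$ is empty.

Call $\mu$ \emph{$A$-simple} if $M^0\triangle M^1$ consists of cycles of length four whose $A$-vertices are narrow. Define \emph{$B$-simple} analogously. Both properties can be tested in polynomial time.

\begin{lemma}\label{lem:horn}
If $\mu$ is $A$-simple, then in time $3^{|X|}n^{O(1)}$ we can decide whether $\MM(\mu)$ contains a popular matching with blocking set~$S$. If $\mu$ is also $B$-simple, we can find one of maximum utility in the same time.
\end{lemma}

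\begin{proof}
Take a Boolean variable $s_C$ for each cycle $C$ of $M^0\triangle M^1$. Let $M_s$ agree with $M^{s_C}$ on each~$C$, and with $M^0\cap M^1$ elsewhere. The cycles avoid~$X$.

Every $M\in\MM(\mu)$ is of the form~$M_s$. Indeed, each matched $a\in A$ ranks $M(a)$ weakly between $M^0(a)$ and $M^1(a)$. If $M(a)$ were strictly between them, it would lie in~$X$, and so would be matched to~$a$ in $M^0$ too. Thus $M\subseteq M^0\cup M^1$, and the claim follows from~(F1). Conversely, if $\bp(M_s)=S$, then $M_s\in\MM(\mu)$.

The edges of $M^0\cup M^1$ have weight~$0$ for every~$s$. On any other edge, the vote of an endpoint depends on $s$ only if this endpoint lies on a cycle and ranks the other endpoint strictly between its cycle neighbors. Vertices of $X$ have constant votes. As $\mu$ is $A$-simple, each such edge $(a,b)$ is of one of three kinds, for some $w$:
\begin{enumerate}
\item its weight is always~$w$;
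\item $b\in X$, and for some cycle $C$ its weight is $w$ if $s_C=1$ and $w+2$ if $s_C=0$;
\item $b$ lies on a cycle $C$, and its weight is $w$ if $s_C=0$ and $w+2$ if $s_C=1$.
\end{enumerate}
If $\mu$ is $B$-simple, then $a\in X$ in the third case. Since each weight depends on at most one variable, the condition $\bp(M_s)=S$ is either unsatisfiable or a conjunction of unit clauses.

Next we encode a witness~$\lambda$. Try all $3^{|X|}$ labelings of~$X$. Let $[v\ge j]$ stand for the statement $\lambda(v)\ge j$. It is a Boolean variable if $v\notin X$ and $j\in\{0,1\}$, and a known constant otherwise. We add
\begin{itemize}
\item $[v\ge1]\to[v\ge0]$ for every vertex $v$,
\item $[v\ge0]$ and $\neg[v\ge1]$ for every unmatched vertex $v$, and
\item $[a\ge j]\leftrightarrow[b\ge j]$ for every $(a,b)\in M^0\cup M^1$ and $j\in\{0,1\}$.
\end{itemize}
The last group is correct because a witness is constant on each cycle. For every other edge $(a,b)$ and every $j\in\{-1,0,1\}$ we add
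\begin{align*}
[a\ge j]&\to[b\ge j+w] &&\text{for all three kinds,}\\
[a\ge j]&\to s_C\vee[b\ge j+w+2] &&\text{for the second kind,}\\
s_C\wedge[a\ge j]&\to[b\ge j+w+2] &&\text{for the third kind.}
\end{align*}
The satisfying assignments are exactly the pairs $(s,\lambda)$ such that $\bp(M_s)=S$ and $\lambda$ is a witness for $M_s$ extending the chosen labels. In the second line, $[b\ge j+w+2]$ is a constant. So the formula is Horn, and its satisfiability can be tested in polynomial time.

If $\mu$ is also $B$-simple, then $[a\ge j]$ is a constant in the third line. Every nonconstant clause is then a unit clause or an implication between two variables. Moreover, $\omega(M_s)$ is an affine function of~$s$. After propagating the unit clauses, we are left with a maximum-weight closure problem. This is solved by one minimum cut computation~\cite{Pic76}.
\qed
\end{proof}

\begin{theorem}\label{thm:algbip}
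If $\min\{r_A,r_B\}\le1$, then on $(\DD_A,\DD_B)$ \FI{} is solvable in polynomial time, and \MU{} with $\omega\equiv1$ and $c\ge1$ is tractable. If $r_Ar_B\le1$, then \MU{} with $c\ge1$ is tractable for arbitrary~$\omega$.
\end{theorem}

\begin{proof}
Assume $r_A\le r_B$, and let $d$ bound the number of exceptional vertices for each domain of rank at most~$1$. Given~$S$, try every $X$ with $|X|\le2d$ and every prescription~$\mu$ for~$X$. Apply Lemma~\ref{lem:horn} whenever $\mu$ is $A$-simple. Any matching found is popular with blocking set~$S$.

By Lemma~\ref{lem:cycles}, for some $X$ all prescriptions with $\MM(\mu)\ne\emptyset$ are $A$-simple. So we miss no solution, and \FI{} is solved. If $r_Ar_B\le1$, then for a suitable $X$ these prescriptions are also $B$-simple. For $r_A=0$ this holds because $M^0=M^1$. For $r_A=r_B=1$, let $X$ contain the exceptional vertices of both profiles. In these cases we thus find a solution of maximum utility.

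If $c\ge1$, at most $(|E|+1)^k$ sets $S$ have $c(S)\le k$, and we try them all. For $\omega\equiv1$ the decision algorithm suffices, since all matchings with blocking set~$S$ have the same size by~(F1).
\qed
\end{proof}

\subsection{General graphs}

In general graphs, labels on the vertices do not suffice to certify popularity. Instead, we use a certificate that looks at only two vertices of $X$ at a time.

For a matching~$M$, put $w_M(e)=\wt_M(e)+|e\cap V(M)|$. Then $w_M(e)=2$ on $M$, and~\eqref{eq:margin} gives $\Delta(N,M)=w_M(N)-w_M(M)$. A set $X\subseteq V$ is \emph{closed} if no edge of $M$ leaves it. Put $Y=V\setminus X$. A \emph{table} for $M$ on a closed set~$X$ assigns a number $\tau(R)\in\{0,\dots,6\}$ to each $R\subseteq X$ with $|R|\le2$, such that $\tau(\emptyset)=0$ and
\begin{description}
\item[(T1)] $\sum_i\tau(R_i)\le|X\cap V(M)|$ whenever the sets $R_i$ are pairwise disjoint;
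\item[(T2)] $w_M(N)\le|Y\cap V(M)|+\tau(R)$ for every such set $R$ and every matching $N$ in $G[Y\cup R]$.
\end{description}

\begin{lemma}\label{lem:table}
If $M$ has a table on some closed set, then $M$ is popular. If $M$ is popular, then every $X_0\subseteq V$ lies in a closed set $X$ with $|X|\le6|X_0|$ on which $M$ has a table.
\end{lemma}

\begin{proof}
Suppose that $M$ has a table on~$X$. Let $M_Y$ be the part of $M$ inside~$Y$, and let $N$ be any matching. Vertices of $X$ have degree at most one in $N\triangle M_Y$. So each component meets $X$ in a set $R$ with $|R|\le2$. Exchanging $M_Y$ along this component gives a matching in $G[Y\cup R]$, and thus gains at most $\tau(R)$ by~(T2). Summing over the components and using~(T1), we get $w_M(N)\le|V(M)|=w_M(M)$.

Now let $M$ be popular, so that it has maximum $w_M$-weight. By the theorem of Cunningham and Marsh~\cite{CM78} (see also~\cite[Chapter~25]{Sch03}), the dual of the matching linear program has an integral optimal solution with laminar support. That is, there are integers $y_v\ge0$, a laminar family $\mathcal Z$ of odd vertex sets of size at least three, and integers $z_Z\ge1$ for $Z\in\mathcal Z$, such that
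\begin{equation}\label{eq:edmonds}
y_u+y_v+\sum_{Z\in\mathcal Z:\,u,v\in Z}z_Z\ge w_M(u,v)\qquad\text{for all }(u,v)\in E.
\end{equation}
By complementary slackness, equality holds on $M$, and $y_v=0$ for unmatched~$v$. Also, $M$ matches each $Z\in\mathcal Z$ within itself except for one vertex, the \emph{base} of~$Z$. In particular, every $Z$ contains an edge of~$M$, whose weight is~$2$. Hence $y_v\le2$ and $\sum_{Z\ni v}z_Z\le2$ for every~$v$.

Let $X$ consist of $X_0$, the bases of the sets in $\mathcal Z$ that meet $X_0$, and the partners of all these vertices. Then $X$ is closed and $|X|\le6|X_0|$.

We claim that $X$ contains the base of every $Z\in\mathcal Z$ that it meets. This is clear if $Z$ meets~$X_0$. Otherwise take $v\in Z\cap X$, and suppose that $v$ is not the base of~$Z$. Then $M(v)\in Z$. By the definition of~$X$, one of $v$ and $M(v)$ is the base of a set $Z'\in\mathcal Z$ meeting $X_0$. Then $Z'$ contains exactly one of these two vertices. So $Z$ and $Z'$ intersect and neither contains the other, contradicting laminarity. This proves the claim.

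Thus $|Z\cap Y|$ is even whenever $Z$ meets~$X$. Moreover, for $U\in\{X,Y\}$ and every $Z\in\mathcal Z$, exactly $\lfloor|Z\cap U|/2\rfloor$ edges of $M$ lie inside $Z\cap U$. Summing the equalities in~\eqref{eq:edmonds} over the edges of $M$ inside $U$ gives
\begin{equation}\label{eq:split}
\sum_{v\in U}y_v+\sum_{Z\in\mathcal Z}z_Z\lfloor|Z\cap U|/2\rfloor=|U\cap V(M)|.
\end{equation}
Set $\tau(\{u\})=y_u$, and let $\tau(\{u,v\})$ be the expression on the left of~\eqref{eq:edmonds}. Then (T1) follows from~\eqref{eq:split} with $U=X$.

For~(T2), sum~\eqref{eq:edmonds} over~$N$. This bounds $w_M(N)$ by the left side of~\eqref{eq:split} evaluated at $Y\cup R$. By the parity statement above, adding $R$ to $Y$ raises the floor term of $Z$ only if $|R|=2$ and $R\subseteq Z$, and then by one. So the bound equals $|Y\cap V(M)|+\tau(R)$.
\qed
\end{proof}

\begin{theorem}\label{thm:alggen}
If $\DD$ has rank at most~$1$, then on $\DD$ \FI{} is solvable in polynomial time, and \BI{} is tractable.
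\end{theorem}

\begin{proof}
It suffices to solve \FI. Let $d$ be as in Lemma~\ref{lem:tiers}. Try every $X$ with $|X|\le6d$, every prescription $\mu$ whose partners lie in~$X$, and every function $\tau$ as above that satisfies~(T1). Note that $\mu$ determines $|X\cap V(M)|$. There are polynomially many choices.

For each choice, find some $M\in\MM(\mu)$ using~(F1) and~(F3), if there is one. List all $M$-alternating preference cycles of length four in $G-S-X$. Discard the choice unless these cycles are disjoint and all their vertices are narrow. Take a Boolean variable $s_C$ for each cycle, and obtain $M_s$ from $M$ by exchanging along the cycles with $s_C=1$.

All matchings $M_s$ cover the same vertices. By narrowness, the weights of edges inside $Y$ do not depend on~$s$, and every other weight depends on at most one variable. So $\bp(M_s)=S$ is again expressed by unit clauses.

A matching in $G[Y\cup R]$ has at most two edges meeting~$R$. For each choice of these edges, compute a maximum-weight completion inside~$Y$. Its weight does not depend on~$s$. Whether (T2) holds for this choice thus depends on at most two variables. Hence ``$\bp(M_s)=S$ and $\tau$ is a table for $M_s$'' is a 2-CNF formula of polynomial size. We accept if one of these formulas is satisfiable. By Lemma~\ref{lem:table}, acceptance is correct.

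Conversely, let $M^*$ be popular with $\bp(M^*)=S$. Apply Lemma~\ref{lem:table} to the set $X_0$ of exceptional vertices. Consider the resulting $X$ and $\tau$, with the prescription given by~$M^*$. By Lemma~\ref{lem:cycles}(b), all vertices of the listed cycles are narrow. The cycles are disjoint, because the cycle through a vertex consists of its tier and their partners in~$M$. So this choice is not discarded. By~(F1) and Lemma~\ref{lem:cycles}(b), $M^*=M_s$ for some~$s$, and this $s$ satisfies the formula.
\qed
\end{proof}

\section{Popular matchings with unbounded instability}
\label{sec:unbounded}

For $c\equiv0$, \MU{} is the classical problem of finding a popular matching of maximum utility. Schlotter and Cseh~\cite{SC22} proved hardness under master lists when some edges have cost zero, but their reduction needs other edges to have positive cost. We show that no costs are needed.

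\begin{theorem}[$\star$]\label{thm:master}
Finding a popular matching of maximum utility is \NP-hard in bipartite graphs, even if both sides follow master lists and all utilities are $0$ or~$1$.
\end{theorem}

\noindent\textit{Proof sketch.}
We reduce from \textsc{Vertex Cover} with one gadget for each vertex and each edge, as Kavitha~\cite{Kav18} did for unrestricted preferences. The edge gadget consists of two parallel augmenting paths, like the selection gadget of~\cite{SC22}. Using either path earns a unit of utility. Popularity then forces an augmentation in the gadget of the corresponding endpoint, which loses a unit.
\qed

\begin{corollary}\label{cor:unbounded}
On $(\DD_A,\DD_B)$, \MU{} with $c\equiv0$ is solvable in polynomial time if one of the domains is trivial, and is \NP-hard otherwise.
\end{corollary}

\begin{proof}
If a domain is trivial, then $\min\{|A|,|B|\}$ is bounded, and we can list all matchings. A nontrivial domain has, for every~$m$, a profile with $m$ alternatives and $m\cdot m!$ voters. Some $m$ of these voters agree. So the domain contains all unanimous profiles, and Theorem~\ref{thm:master} applies.
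\qed
\end{proof}

\section{Conclusion}

We determined which preference domains make popular matchings with bounded instability tractable; see Table~\ref{tab:summary}. Up to a bounded number of exceptions, the only helpful structures are master lists and master lists with tiers of size two.

Two questions remain open. The first is the complexity of \MU{} in general graphs on domains of rank~$1$. The second is whether a similar classification holds when the graph must be complete, since our reductions use incomplete lists.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\toprule
graph & task & tractable if & otherwise \NP-hard for & results\\
\midrule
bipartite & maximum utility & $r_Ar_B\le1$ & $k=1$ & Thms.~\ref{thm:hard12}, \ref{thm:algbip}\\
bipartite & maximum size & $\min\{r_A,r_B\}\le1$ & $k=1$ & Thms.~\ref{thm:hard22}, \ref{thm:algbip}\\
bipartite & given blocking set & $\min\{r_A,r_B\}\le1$ & $|S|=1$ & Thms.~\ref{thm:hard22}, \ref{thm:algbip}\\
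general & existence & $r\le1$ & $k=2$ & Thms.~\ref{thm:hardgen}, \ref{thm:alggen}\\
bipartite & utility, $c\equiv0$ & a domain is trivial & binary $\omega$ & Cor.~\ref{cor:unbounded}\\
\bottomrule
\end{tabular}
\medskip
\caption{The classification. The first two rows assume $c\ge1$.}
\label{tab:summary}
\end{table}

\appendix
\section{Appendix: Missing proofs}

\subsection{Missing proofs from Section~\ref{sec:hard}}

\noindent\textit{Proof of Lemma~\ref{lem:blocks}.}
A conflict $(u,u';x,y)$ together with any third alternative~$o$ contains a block. This is immediate unless both voters rank $o$ between $x$ and~$y$. In that case they disagree on $\{x,o\}$, and $u$ ranks $y$ below both.

Similarly, a wide conflict together with any fourth alternative contains a wide block. This is immediate unless $u$ ranks the four alternatives as $x,p,q,y$. In that case there are three possibilities.
\begin{itemize}
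\item If $u'$ prefers $q$ to $x$, use the pair $\{x,q\}$. Voter $u$ ranks $p$ inside it and $y$ outside.
\item If $u'$ prefers $y$ to $p$, use the pair $\{p,y\}$. Voter $u$ ranks $q$ inside it and $x$ outside.
\item Otherwise $u'$ ranks them as $p,y,x,q$. Use the pair $\{p,x\}$, with the roles of the two voters exchanged. Voter $u'$ ranks $y$ inside it and $q$ outside.
\end{itemize}

So $2j$ disjoint conflicts yield $j$ disjoint blocks, and likewise for wide conflicts and wide blocks. Hence the domain has profiles with arbitrarily many disjoint blocks, wide if the rank is~$2$. This remains true for upper blocks alone or for lower blocks alone. Fix such a type.

Take a profile with $3m+m\cdot(12m)!$ disjoint blocks of this kind. Keep only the alternatives of the first $3m$ blocks; there are between $9m$ and $12m$ of them. Some $m$ voters of the other blocks rank these alternatives identically. Declare them ordinary. Their first $m$ and last $m$ alternatives meet at most $2m$ of the first $3m$ blocks. Keep these $2m$ alternatives, the ordinary voters, and $m$ of the first $3m$ blocks that are not met. Delete everything else.
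\qed

\medskip
\noindent\textit{Proof of Lemma~\ref{lem:realize}.}
We first add eight nodes called \emph{guards}, each with a single arc. Two have an arc to $q_1$, two have an arc to $q_0$, two have an arc from $q_0$, and two have an arc from $q_{-1}$. This does not affect admissibility. Fix an order of the nodes in which the guards come last.

\para{The graph.}
Vertices named $a$ lie in~$A$, and vertices named $b$ lie in~$B$. The edges are:
\begin{itemize}
\item $(a_q,b_q)$ for each node $q$, and $(a_p,b_q)$ for each arc $(p,q)$;
\item the four edges between $\{a_C,a'_C\}$ and $\{b_C,b'_C\}$ for each switch $C$, where $e_C=(a_C,b_C)$;
\item $(a_C,b_h)$, $(a_h,b_h)$ and $(a_h,b_q)$ for each exit $h$ of $C$ at $q$;
\item $(a_p,b_h)$, $(a_h,b_h)$ and $(a_h,b_C)$ for each entry $h$ of $C$ at $p$;
\item $e^\star=(a^\star,b^\star)$, $f^\star=(a^+,b^\star)$ and $(a^\star,b^-)$;
\item the four \emph{anchors} $(a^+,b_{q_1})$, $(a_{q_{-1}},b^-)$, $(a^0,b_{q_0})$ and $(a_{q_0},b^0)$.
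\end{itemize}

\para{The preferences.}
Take a profile of $\DD_A$ from Lemma~\ref{lem:blocks} with $m=|V|$, and give each switch~$C$ its own block. In this block, identify $u,u',x,y$ with $a_C,a'_C,b_C,b'_C$. For an exit $h$ of $C$, identify $b_h$ with~$o$ if $h$ is plain, and with~$z$ if $h$ is gated. All other vertices of~$A$ are ordinary voters.

For an entry~$h$, the vertex $b_h$ takes a low position if $h$ is plain and $\DD_B$ has lower type, and a high position otherwise. After these vertices, the low positions hold the vertices $b_q$ in the order of the nodes, and then $b^\star,b^-,b^0$. Unused voters and alternatives are deleted.

The lists of $B$ come from $\DD_B$ in the same way. In the block of $C$, identify $u,u',x,y$ with $b_C,b'_C,a'_C,a_C$. For an entry $h$ of $C$, identify $a_h$ with~$o$ if $h$ is plain, and with~$z$ if $h$ is gated. For an exit~$h$, the vertex $a_h$ is low if $h$ is plain and $\DD_A$ has lower type, and high otherwise. The low positions end with the vertices $a_q$ in the order of the nodes, and then $a^\star,a^+,a^0$.

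The system belongs to $(\DD_A,\DD_B)$. An ordinary voter has at most one neighbor among the alternatives of the blocks. So all lists are determined by the network and the two types, and can be written down in polynomial time without computing the profiles.

\para{The matchings $M_s$.}
Let $M_s$ contain $f^\star$, $(a^\star,b^-)$, and all edges $(a_q,b_q)$ and $(a_h,b_h)$. On a switch~$C$, it contains $(a_C,b_C)$ and $(a'_C,b'_C)$ if $s_C=1$, and the other two edges if $s_C=0$. Only $a^0$ and $b^0$ are unmatched. Each switch is a preference cycle whose $A$-vertices prefer state~$1$ and whose $B$-vertices prefer state~$0$. The other edges outside $M_s$ have the following weights.
\begin{itemize}
\item The edge $e^\star$ has weight $2$. Each anchor has weight $0$, the negative vote coming from its endpoint in a node.
\item The edge of an arc has weight~$0$, because both sides order the nodes in the same way.
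\item For an exit $h$ at $q$, the edge $(a_h,b_q)$ gets $-1$ from $a_h$ and $+1$ from $b_q$. For an entry $h$ at $p$, the edge $(a_p,b_h)$ gets $+1$ from $a_p$ and $-1$ from $b_h$.
\item For a plain exit $h$, the edge $(a_C,b_h)$ has weight~$0$. Indeed, if $\DD_A$ has upper type, then $a_C$ votes $+1$, and $b_h$ votes $-1$ because $a_h$ is high. For lower type both votes are reversed. Likewise, $(a_h,b_C)$ has weight~$0$ for a plain entry~$h$.
\item For a gated exit $h$, the edge $(a_C,b_h)$ gets $-1$ from $b_h$. It gets $+1$ from $a_C$ exactly if $s_C=0$. So its weight is $0$ if $s_C=0$, and $-2$ otherwise. Likewise, for a gated entry $h$, the edge $(a_h,b_C)$ has weight $0$ if $s_C=1$, and $-2$ otherwise.
\end{itemize}

\para{Proof of (i).}
The list shows that $\bp(M_s)=\{e^\star\}$. Replacing $f^\star$ and $(a^\star,b^-)$ by $e^\star$ gives a stable matching, which has one edge fewer.

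Now let $\bp(M)=\{e^\star\}$, and fix any~$s$. Both $M$ and $M_s$ are stable in $G-e^\star$. Let $K$ be a cycle of $M\triangle M_s$. It suffices to show that $K$ is a switch. The vertices $a^0,b^0$ are unmatched, and $a^\star,b^\star$ have degree one in $G-e^\star$. So $K$ avoids these four vertices, and also $a^+$ and $b^-$.

Suppose that $K$ contains a vertex of a port. Both vertices of the port have degree two, so $K$ contains the edge joining the port to its switch~$C$. As $K$ alternates with $M_s$, it contains equally many $A$-vertices and $B$-vertices of~$C$. So equally many of its $M$-edges leave $C$ on either side. Hence $K$ passes through both an entry~$h$ and an exit~$h'$ of~$C$, and contains $M$-edges $(a_p,b_h)$ and $(a_{h'},b_q)$. Both $a_p$ and $b_q$ then prefer $M$ to $M_s$, contradicting~(F1).

Suppose next that $K$ contains only vertices of nodes, and let $q$ be the first node on~$K$ in the fixed order. Then both $a_q$ and $b_q$ prefer $M_s$ to $M$, again contradicting~(F1). So $K$ is a switch.

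\para{Proof of (ii).}
A witness for $M_s$ is constant on each node, port and switch. The edge $e^\star$ forces $\lambda(b^\star)=\lambda(a^+)=1$ and $\lambda(a^\star)=\lambda(b^-)=-1$. As $\lambda(a^0)=\lambda(b^0)=0$, the anchors then say exactly that $\lambda(q_i)=i$. The edge of an arc $(p,q)$ says that $\lambda(p)\le\lambda(q)$.

An exit $h$ of $C$ at $q$ requires $\lambda(h)\le\lambda(q)$. Unless it is gated and $s_C=1$, it also requires $\lambda(C)\le\lambda(h)$. So a valid label for $h$ exists exactly if the corresponding constraint of the network holds. The same is true for entries. Observation~\ref{obs:witness} now gives~(ii).

\para{Proof of (iii).}
Suppose that $M$ contains the anchor $(a^+,b_{q_1})$. For each guard $g$ with an arc to $q_1$, the first choice of $a_g$ is $b_{q_1}$, who prefers $a_g$ to $a^+$. This gives two blocking edges. The same argument applies to the other anchors, so $M$ contains none of them.

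In particular, $a^0$ and $b^0$ are unmatched. If $M$ is larger than a stable matching, it must cover all other vertices, and so contains $f^\star$. If $M$ contains $f^\star$, then $e^\star$ blocks it, as the endpoints of $e^\star$ are each other's first choice.
\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:hardgen}.}
Take a network from the proof of Theorem~\ref{thm:hard22}, and build $G$ as in Lemma~\ref{lem:realize} with $\DD_A=\DD_B=\DD$. We can use a single large profile from Lemma~\ref{lem:blocks}, giving the two sides separate blocks, ordinary voters and positions.

\para{Construction.}
An unused wide block $(u,u';x,y,z)$ yields three comparisons that form a cycle on $\{x,y,z\}$ and are made by three distinct voters, at least one of them ordinary. If the ordinary ranking orders these alternatives as $y,z,x$, use two ordinary voters for ``$y$ over $z$'' and ``$z$ over $x$'', and $u$ for ``$x$ over $y$''. Otherwise an ordinary voter supplies one of ``$x$ over $z$'' and ``$z$ over $y$''. Then $u$ supplies the other, and $u'$ supplies ``$y$ over $x$''.

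Pair each of these voters with the alternative missing from its comparison. We get a triangle $(\rho,\rho',\rho'')$ in which each vertex prefers the next to the previous one, and $\rho$ is an ordinary voter.

Obtain $G'$ from $G-e^\star$ by letting $a^\star$ and $b^\star$ be the vertices $\rho$ of two such triangles. Also, move $a^+$ and $b^-$ to low positions ahead of all vertices of nodes. Then $G'$ belongs to~$\DD$, and each $\rho$ ranks its neighbor outside the triangle last. Since $a^\star$ and $b^\star$ are now alternatives of blocks, both votes on the anchors at $a^+$ and $b^-$ are reversed. No other vote changes. So every edge of $G-e^\star$ keeps its weight with respect to $M_s$. Let $M'_s$ consist of $M_s$ and the edges $(\rho',\rho'')$ of both triangles.

\para{Correctness.}
Every matching has a blocking edge in each triangle: some vertex is not matched inside the triangle, and it is the first choice of its predecessor. Let $M$ be popular in $G'$ with $|\bp(M)|\le2$. Then each triangle has exactly one blocking edge, so it contains an edge of~$M$.

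The third vertex of the triangle must be matched too. Otherwise, pairing it with its predecessor would win by two votes to one. So this vertex is $\rho$, and $M$ contains $(\rho',\rho'')$. The rest of $M$ is stable in $G-e^\star$, with the modified preferences. The proof of Lemma~\ref{lem:realize}(i) applies unchanged and gives $M=M'_s$ for some~$s$. Conversely, each $M'_s$ has exactly two blocking edges, namely the edges $(\rho,\rho'')$.

If $s$ is admissible, take a vector $\alpha$ as in~\eqref{eq:dual} for $M_s$ in~$G$. It is $1$ on $a^\star$ and $b^\star$. Extend it by $\alpha_{\rho'}=-1$ and $\alpha_{\rho''}=1$ in both triangles. As $(\rho,\rho')$ has weight~$0$, the extended vector shows that $M'_s$ is popular.

If $s$ is not admissible, some matching $N$ of $G$ has $\Delta(N,M_s)>0$. If $e^\star\notin N$, add both edges $(\rho',\rho'')$ to~$N$. If $e^\star\in N$, replace it by both edges $(\rho,\rho'')$. By~\eqref{eq:margin}, in either case the new matching has margin $\Delta(N,M_s)$ over $M'_s$. So $M'_s$ is not popular.
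\qed

\subsection{Missing proofs from Section~\ref{sec:unbounded}}

\noindent\textit{Proof of Theorem~\ref{thm:master}.}
Let $H$ be an instance of \textsc{Vertex Cover}, with its edges oriented arbitrarily.

\para{Construction.}
For each $v\in V(H)$, take the edges $(a_v,b_v)$, $(a'_v,b_v)$ and $(a_v,b'_v)$. For each $e=(u,v)\in E(H)$ and $i\in\{1,2\}$, take the edges $(a^i_e,b^i_e)$, $(a^i_e,b_e)$ and $(a_e,b^i_e)$. Add the two \emph{links} $(a^2_e,b_u)$ and $(a_v,b^1_e)$. The master lists are as follows, each set being ordered arbitrarily:
\begin{align*}
&\{a_v\}_v,\ \{a'_v\}_v,\ \{a^1_e\}_e,\ \{a^2_e\}_e,\ \{a_e\}_e;\\
&\{b_v\}_v,\ \{b'_v\}_v,\ \{b^2_e\}_e,\ \{b^1_e\}_e,\ \{b_e\}_e.
\end{align*}
The edges $(a_v,b_v)$ and $(a^i_e,b_e)$ have utility~$1$, and all others have utility~$0$.

In a matching, $v$ is \emph{idle} if $(a_v,b_v)$ is used, and \emph{active} if the other two edges of its gadget are used. An edge $e$ is in \emph{state $0$} if both edges $(a^i_e,b^i_e)$ are used. It is in \emph{state $i\in\{1,2\}$} if $(a^i_e,b_e)$, $(a_e,b^i_e)$ and $(a^{3-i}_e,b^{3-i}_e)$ are used. A matching is \emph{regular} if every $v$ is idle or active, and every $e$ is in one of the three states. With respect to a regular matching, all links have weight~$0$.

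\para{Popular regular matchings.}
For a regular matching, the conditions of Observation~\ref{obs:witness} inside each gadget have exactly one solution.
\begin{itemize}
\item If $v$ is idle, or $e$ is in state $0$, then all labels of the gadget are~$0$. They are forced by the two unmatched vertices.
\item If $v$ is active, then $(a_v,b_v)$ has weight~$2$. So $b_v,a'_v$ have label~$1$, and $a_v,b'_v$ have label~$-1$.
\item If $e$ is in state $1$, then $(a^1_e,b^1_e)$, $(a_e,b^2_e)$ and $(a^2_e,b_e)$ have weights $2$, $0$ and $-2$. So $a^1_e,b_e$ have label~$-1$, and the other four vertices have label~$1$.
\item If $e$ is in state $2$, then $(a^2_e,b^2_e)$, $(a^1_e,b_e)$ and $(a_e,b^1_e)$ have weights $2$, $0$ and $-2$. So $b^2_e,a_e$ have label~$1$, and the other four vertices have label~$-1$.
\end{itemize}
The links of $e=(u,v)$ require $\lambda(a^2_e)\le\lambda(b_u)$ and $\lambda(a_v)\le\lambda(b^1_e)$. We always have $\lambda(a_v)\le0\le\lambda(b_u)$. So a regular matching is popular if and only if $u$ is active whenever $e=(u,v)$ is in state~$1$, and $v$ is active whenever $e$ is in state~$2$.

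\para{Every popular matching is regular.}
Let $N$ be popular. For any popular $M$ we have $\Delta(N,M)=0$, so~\eqref{eq:dual} holds with equality in every term.

First let $M$ have all vertices active and all edges in state~$0$. Its witness satisfies the inequality of every link strictly, so $N$ contains no link. Next let $M$ have all vertices idle and all edges in state~$0$. Its witness is zero, so $N$ covers every vertex that $M$ covers. These are the vertices $a_v$, $b_v$, $a^i_e$ and $b^i_e$. A matching that covers them and has no link is regular.

\para{The optimum.}
Let $W$ be the set of active vertices. The best popular matching with this set has utility
\[
|V(H)|-|W|+|\{e\in E(H):e\text{ has an endpoint in }W\}|.
\]
Adding an endpoint of an uncovered edge to $W$ does not decrease this value. So the maximum utility is $|V(H)|+|E(H)|$ minus the size of a smallest vertex cover of~$H$.
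\qed

\end{document}
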